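\documentclass[preprint,prl,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{String Order and Multifractal Correlations at the Impurity Driven
Transition of the Spin-1 Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We follow the string and spin operators of the random antiferromagnetic
spin-1 chain through the real space renormalization group, keeping their
Clebsch--Gordan factors. At the transition from the Haldane phase to the
random singlet phase these factors accumulate and change the critical
exponents. The string order parameter vanishes with exponent
$8(3-\sqrt3)/[3(\sqrt{13}-1)]\approx1.298$. The mean bulk and end-to-end spin
correlations decay with exponents $16/9$ and $\approx0.789$. The values in the
literature, $1.173$, $4/3$ and $2/3$, belong to the zeroth moments of
multifractal spectra, which we determine exactly. The spin exponents are
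also obtained for chains of higher spin.
\end{abstract}

\maketitle

The antiferromagnetic (AF) spin-1 chain is the standard example of a magnet
with hidden order. Haldane predicted that it has a gap~\cite{haldane}, and a
computer-assisted proof has recently been announced~\cite{openai}. Its spin
correlations are short ranged, but the string correlation~\cite{rn}
\begin{equation}
O_{ij}=-\Big\langle S^z_i\exp\Big[i\pi\sum_{i<k<j}S^z_k\Big]S^z_j\Big\rangle
\label{string}
\end{equation}
stays finite at large separation. It tends to $4/9$ in the valence bond solid
(VBS) state~\cite{aklt}.

Strong bond randomness destroys this order. Extending the real space
renormalization group (RG) of Refs.~\cite{mdh,fisher}, Hyman and
Yang~\cite{hy} found a continuous transition to the random singlet (RS)
phase, with correlation length exponent $\nu=3/\lambda$, where
$\lambda=(\sqrt{13}-1)/2$. Their string exponent was revised by Monthus,
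Golinelli and Jolic{\oe}ur~\cite{mgj}, who obtained the now accepted value
$2\beta=2(3-\sqrt5)/\lambda\approx1.173$. Damle and Huse~\cite{dh} identified
the transition as the case $n=3$ of a family of points ${\cal P}_n$ at which
$n$ phases meet. Very recently Lin, Chen and Lin~\cite{lcl} derived exponents
$\eta=4/n$ and $\eta_1=2/n$ for the mean bulk and end-to-end spin correlations
at ${\cal P}_n$. Both Ref.~\cite{mgj} and Ref.~\cite{lcl} equate a correlation
function with the probability that two sites are joined by the RG.

Our main result is that for $n\ge3$ these probabilities and the correlation
functions have {\em different} exponents, and that the latter can be
calculated exactly. For the spin-1 chain at a distance $\delta$ from the
transition, on the Haldane side, the mean string order parameter vanishes as
$\delta^{2\beta}$. At the transition the mean string, staggered spin and
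end-to-end correlations decay with exponents $\eta_{\rm st}$, $\eta$ and
$\eta_1$. We find
\begin{gather}
2\beta=\frac{8(3-\sqrt3)}{3(\sqrt{13}-1)}\approx1.298,\qquad
\eta_{\rm st}=\frac{4(3-\sqrt3)}{9}\approx0.564,\nonumber\\
\eta=\frac{16}{9},\qquad
\eta_1=\frac23\Big(2-\sqrt{\tfrac23}\,\Big)\approx0.789 .
\label{main}
\end{gather}
More generally we obtain the exponent of the $q$th moment of each
correlation. It depends on $q$, unlike in the RS phase, and it reduces to the
earlier value as $q\to0$. The word exact has the same meaning here as in
Refs.~\cite{fisher,hy,mgj}. We solve the RG for the effective model of
Ref.~\cite{hy} without further approximation, and rely on the usual argument
that this RG is asymptotically exact for the spin-1 chain. We do not claim a
theorem about the microscopic Hamiltonian.

A small example shows what counting misses. Take three long VBS segments in a
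row, each with a spin-1/2 at either edge. Let the two edge spins of the middle
segment lock into a triplet, and let this triplet form a total singlet with
the two facing edge spins of the outer segments. All three segments then
belong to one VBS cluster, to which Ref.~\cite{mgj} assigns $O_{ij}=4/9$. Now
place $i$ deep in the middle segment and $j$ deep in the right one. Each end
of the string gives the VBS factor $2/3$. What remains is
$-\langle\sigma\sigma'\rangle$, where $\sigma$ and $\sigma'$ are the Pauli $z$
matrices of the two edge spins between $i$ and $j$. The state is a singlet of
two triplets ${\bf S}$ and ${\bf S}'$, so this equals
$-\langle S^zS'^z\rangle=2/3$, and $O_{ij}=8/27$. At the critical point the
same event recurs on all scales. The number of extra factors grows as
$\ln|i-j|$, and so the power law changes.

We start from the effective Hamiltonian~\cite{hy}
\begin{equation}
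H=\sum_k\big(K_k\,{\bf s}^L_k\cdot{\bf s}^R_k
+J_k\,{\bf s}^R_k\cdot{\bf s}^L_{k+1}\big).
\label{ham}
\end{equation}
The two spin-1/2's ${\bf s}^{L,R}_k$ form {\em cell} $k$, and the couplings
$J_k>0$ between cells are called {\em links}. Let $\Omega$ be the running
energy scale and $\Gamma=\ln(\Omega_0/\Omega)$. A cell is {\em rigid} if $K_k$
is ferromagnetic and stronger than $\Omega$, in which case it is a spin 1.
Otherwise it is {\em soft}, and $K_k$ has either sign with equal probability.
Physically a soft cell is a Haldane segment with its two edge spins. Each link
and soft cell carries the variable $x=\ln(\Omega/|{\rm coupling}|)$, and is
decimated when $x$ reaches zero. The possible steps are as follows.

(a) A ferromagnetic soft cell becomes rigid.

(b) An AF soft cell forms a singlet. The two adjacent links merge, and their
$x$'s add.

(c) A link between two soft cells forms a singlet. The cells merge into one
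soft cell, and their $x$'s add.

(d) A link between a rigid and a soft cell binds the spin 1 and the adjacent
spin-1/2 into a doublet. The soft cell thus {\em absorbs} the rigid one, and
keeps its $x$.

(e) A link between two rigid cells binds them into a singlet. The two outer
links merge, and their $x$'s add.

We shall need the statistics of the chain as seen from a surviving cell.
Define a half chain as a sequence link, cell, link, \dots, conditioned on its
first link not having been decimated. It consists of a link, a cell and
another half chain. Suppose that these three parts are independent, that the
link has density $f(x)$, and that the cell is rigid with probability $N$ and
otherwise soft with density $g(x)$, where $\int g=1-N$. The second link is
decimated at rate $f(0)$, independently of everything else. The first cell is
removed by (b) or (e) at rate $v=g(0)/2+N^2f(0)$, and the first link then
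merges with the first link of an independent half chain. Independence
therefore persists, with
\begin{align}
\partial_\Gamma f&=\partial_xf+f(0)f+v\,(f*f-f),\nonumber\\
\partial_\Gamma g&=\partial_xg+f(0)\,[g*g-(1-N)g]+[Nf(0)+v]\,g,
\label{half}
\end{align}
where $*$ is convolution. Substituting $f=Pe^{-Px}$ and $g=(1-N)Qe^{-Qx}$
gives the flow equations of Ref.~\cite{hy},
\begin{gather}
P'=-\big[N^2P+\tfrac12(1-N)Q\big]P,\qquad Q'=-(1-N)PQ,\nonumber\\
N'=(1-N^2)\big(\tfrac12Q-NP\big),
\label{flow}
\end{gather}
where a prime on these variables denotes $d/d\Gamma$. The number $\rho$ of
cells per initial cell obeys $\rho'=-[(1+N^2)P+\frac12(1-N)Q]\rho$. The
critical point is $P=Q=2/\Gamma$, $N=1/2$, $\rho\propto\Gamma^{-3}$. This
derivation shows that a surviving cell, whatever its own history, is flanked
by two independent half chains with the distributions above.

We now renormalize the string operator. Following Hida~\cite{hida}, write
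$\sigma=2s^z$ and consider
\begin{equation}
\hat O_{ij}=\prod_{k=i}^{j-1}\big(-\sigma^R_k\sigma^L_{k+1}\big)
=(-1)^{j-i}\,\sigma^R_i\Big[\prod_{i<k<j}\sigma^L_k\sigma^R_k\Big]\sigma^L_j .
\label{hida}
\end{equation}
On a rigid cell $\sigma^{L,R}$ projects to $S^z$, and
$\sigma^L\sigma^R=-e^{i\pi S^z}$. When all cells are rigid,
$\langle\hat O_{ij}\rangle$ is therefore Eq.~(\ref{string}). We claim that
each step maps $\hat O_{ij}$ to the same operator for the renormalized chain,
multiplied by $1$, $2/3$ or $0$.

Step (a) only performs the projection just described, and gives 1. In step (b)
a cell in the interior of the string gives $\sigma^L\sigma^R=-1$, which makes
up for the decrease of $j-i$ by one. An end cell gives
$\langle\sigma\rangle=0$. Step (c) gives 1, since $-\sigma^R\sigma^L=1$ on a
singlet. In step (d), let ${\bf S}$ be the spin 1, and let $\sigma$ and
$\tilde\sigma$ refer to the adjacent spin-1/2 and to the doublet. Projection
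on the doublet gives
\begin{equation}
e^{i\pi S^z}\sigma\to\tilde\sigma,\qquad
S^z\to\tfrac23\tilde\sigma,\qquad
S^z\sigma\to-\tfrac23 .
\label{cg}
\end{equation}
The first relation follows from $e^{i\pi(S^z+\sigma/2)}=i\tilde\sigma$. The
others follow from the Wigner--Eckart theorem and ${\bf S}\cdot{\bf s}=-1$. If
the rigid cell is interior, the first relation applies and the factor is 1. If
it is an end cell, the second or third applies, according to whether the link
lies outside or inside the string. With the sign in Eq.~(\ref{hida}), the
factor is $+2/3$ in both cases. In step (e) two interior cells give
$e^{i\pi(S_1^z+S_2^z)}=1$. If just one of the cells is an end cell we get
zero, because $\langle S_1^z\rangle=\langle S_1^ze^{i\pi S_2^z}\rangle=0$ in a
singlet. If they are the two end cells we get
$-\langle S_1^zS_2^z\rangle=2/3$. This proves the claim.

Each end of the string can thus be regarded as a mark on a cell. The mark has
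a weight, initially 1, which is multiplied by $2/3$ whenever the marked cell
is rigid and is absorbed. The weight becomes zero if the marked cell is
removed by (b) or (e). When the link between the two marked cells is
decimated, the operator becomes a number, and we say that the string is
contracted. The value of $O_{ij}$ is the product of the two weights just before
contraction, times $2/3$ if either cell is rigid.

To find the $q$th moment, set $u=(2/3)^q$. Let $w$ be the average of the $q$th
power of the weight, restricted to marks on rigid cells. Let $p(x)$ be the
corresponding density for marks on soft cells. Each of the two adjacent links
is decimated at rate $P$, so
\begin{align}
\partial_\Gamma p&=\partial_xp+2P\,[p*g-(1-N)p]+2uPw\,g,\nonumber\\
w'&=\tfrac12p(0)-2Pw .
\label{mark}
\end{align}
These equations are solved by $p=(a+bQx)Qe^{-Qx}$, with $a=1-N$, $b=0$ and
$w=N$ initially. Write $\kappa=(1-N)P$, so that $Q'=-\kappa Q$. The terms in
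$x^2$ cancel, and the remaining ones give
\begin{align}
a'&=Q(b-a)-\kappa a+2u\kappa w,\nonumber\\
b'&=\kappa a-Qb,\nonumber\\
w'&=\tfrac12Qa-2Pw .
\label{abw}
\end{align}
This holds along every trajectory of Eq.~(\ref{flow}). At the critical point
it becomes
\begin{equation}
\Gamma\frac{d}{d\Gamma}\begin{pmatrix}a\\b\\w\end{pmatrix}
=\begin{pmatrix}-3&2&2u\\1&-2&0\\1&0&-4\end{pmatrix}
\begin{pmatrix}a\\b\\w\end{pmatrix}.
\label{matrix}
\end{equation}
The matrix is irreducible and its off-diagonal entries are nonnegative. By the
Perron--Frobenius theorem $a$, $b$ and $w$ all decay as $\Gamma^{-\theta_q}$,
where $\theta_q=3-y$ and $y$ is the largest root of
\begin{equation}
y^3-(3+2u)\,y-2+2u=0 .
\label{cubic}
\end{equation}
For $q\to0$ the equation is $y^3=5y$, and we recover the exponent $\sqrt5$ of
Ref.~\cite{mgj}. For the mean, $u=2/3$, it factorizes as
$(y+2)(3y^2-6y-1)=0$, so that
\begin{equation}
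\theta_1=2-\frac{2}{\sqrt3}.
\label{theta}
\end{equation}
As $q$ increases from $0$ to $\infty$, $\theta_q$ increases strictly from
$3-\sqrt5$ to $1$.

To obtain the order parameter we integrate Eq.~(\ref{abw}) into the Haldane
phase. With $X=Q/P$ and $d\tau=P\,d\Gamma$, Eq.~(\ref{flow}) reads
\begin{gather}
\frac{dX}{d\tau}=XF,\qquad \frac{dN}{d\tau}=(1-N^2)\Big(\frac X2-N\Big),
\nonumber\\
F=\tfrac12(1-N)X-1+N+N^2 .
\end{gather}
The critical point $(X,N)=(1,\frac12)$ is a saddle with unstable eigenvalue
$\lambda/2$. A trajectory starting at distance $\delta$ from its stable
manifold leaves a fixed neighborhood of the saddle at
$\tau_\delta=(2/\lambda)\ln(1/\delta)+O(1)$. Let $V=(a,b,w)$, which is
nonnegative, and let $\ell$ be the positive left eigenvector of the matrix in
Eq.~(\ref{matrix}). Then
\begin{equation}
\frac{d}{d\tau}\ln(\ell\cdot V)=-\frac{\theta_q}{2}
+O\big(|X-1|+|N-\tfrac12|\big).
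\end{equation}
The trajectory approaches and leaves the saddle exponentially, so the integral
of the error term is bounded uniformly in $\delta$. At $\tau_\delta$ the total
weight $a+b+w$ is thus $\delta^{\theta_q/\lambda}$, up to bounded factors.

On the Haldane side the trajectory then enters the region $X<2N$, $F<0$, where
$X$ and $N$ both decrease. It cannot leave this region, because $X$ decreases
on the boundary $X=2N$, while on $F=0$ we have $dN/d\tau<0$ and
$\partial F/\partial N>0$. It therefore converges exponentially to $(0,0)$.
By Eq.~(\ref{abw}), $a+b+w$ never increases, and
\begin{equation}
\frac{d(a+b)}{d\tau}=-Xa+2u(1-N)w .
\end{equation}
Since $\int_{\tau_\delta}^\infty X\,d\tau$ is bounded, a finite fraction of the
weight survives. The limit $m_q$ of $a+b$ is hence of order
$\delta^{\theta_q/\lambda}$, while $w\to0$. Two distant marks evolve
independently up to any fixed $\Gamma$. The probability that a surviving mark
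is rigid at $\Gamma$, or that its cell is decimated later, vanishes as
$\Gamma\to\infty$. Denoting the disorder average by an overline, we conclude
that
\begin{equation}
\lim_{|i-j|\to\infty}\overline{O_{ij}^{\,q}}=m_q^2
\propto\delta^{2\theta_q/\lambda}.
\label{order}
\end{equation}

At the critical point we sum over the strings contracted in an interval
$d\Gamma$. There are $\rho P\,d\Gamma$ link decimations per initial cell. The
two cells involved are independent, and each contains mean total weights
$(a+b)/\rho$ of soft type and $w/\rho$ of rigid type. These strings therefore
contribute
\begin{equation}
\frac{P}{\rho}\big[(a+b)^2+2u(a+b)w+uw^2\big]d\Gamma
\propto\Gamma^{2-2\theta_q}d\Gamma
\label{sum}
\end{equation}
to $\sum_{j>i}\overline{O_{ij}^{\,q}}$. Their lengths $r$ scale as the only
length at the fixed point, $1/\rho\propto\Gamma^3$. Changing variables gives
$\overline{O^q}(r)\propto r^{-2\theta_q/3}$. Together with Eqs.~(\ref{theta})
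and (\ref{order}), this yields the first line of Eq.~(\ref{main}).

The spin correlation $C_{ij}=\langle{\bf S}_i\cdot{\bf S}_j\rangle$ is treated
in the same way. An original spin projects to $\gamma_i$ times the effective
spin containing it. Step (a) multiplies $\gamma_i$ by $1/2$. Step (d)
multiplies it by $4/3$ if it belongs to the spin 1, and by $-1/3$ if it belongs
to the spin-1/2. If the effective spins containing $i$ and $j$ are combined
with each other, $C_{ij}$ is $\gamma_i\gamma_j$ times a number of order one.
Otherwise it vanishes to leading order. In the AF chain $(-1)^{i-j}C_{ij}\ge0$
for every sample~\cite{lm}, so the staggered mean is the first moment of
$|C_{ij}|$.

Let $h$ and $w$ now be the averages of $|\gamma_i|^q$ restricted to effective
spins $1/2$ and $1$. A marked spin-1/2 does not survive a merger on its own
side of the cell. The factor 2 multiplying the bracket in Eq.~(\ref{mark}) is
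then absent, and the density of $x$ remains proportional to $Qe^{-Qx}$. The
marked spin-1/2 takes part in a decimation at rate $Q+P$. This is step (a) at
rate $Q/2$ and step (d) at rate $NP$. Hence
\begin{align}
h'&=-(Q+P)h+3^{-q}NPh+2(\tfrac43)^q\kappa w,\nonumber\\
w'&=2^{-q}\,\tfrac12Qh-2Pw .
\label{spin}
\end{align}
At the critical point $h,w\propto\Gamma^{\mu_q-4}$, where $\mu_q$ is the
positive root of $\mu^2-3^{-q}\mu-2(2/3)^q=0$. The argument of
Eq.~(\ref{sum}) gives $\overline{|C|^q}\propto r^{-\eta(q)}$, with
\begin{equation}
\eta(q)=\frac13\Big[8-3^{-q}-\sqrt{9^{-q}+8(2/3)^q}\,\Big].
\label{eta}
\end{equation}
In particular $\eta(0)=4/3$, $\eta(1)=16/9$ and $\eta(2)=2$.

The end spin of an open chain has a link on one side only. Its equations are
$h'=-Qh+(4/3)^q\kappa w$ and $w'=2^{-q}Qh/2-Pw$. At the critical point the
weights decay with exponent $2-(2/3)^{q/2}$. Both ends of a chain of length
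$L$ must survive until $\Gamma\sim L^{1/3}$, so the end-to-end exponents are
\begin{equation}
\eta_1(q)=\tfrac23\big[2-(2/3)^{q/2}\big].
\label{end}
\end{equation}
Setting $q=1$ completes the derivation of Eq.~(\ref{main}).

These results can be checked in three ways. First, if we keep the sign of the
factor $-1/3$ in Eq.~(\ref{spin}) at $q=1$, the root is $\mu=1$. The weight
then decays like $\rho$, as conservation of total spin requires.

Second, $O_{1L}=-\langle S^z_1S^z_L\rangle$ identically in a singlet state of
an open spin-1 chain, because $S^ze^{i\pi S^z}=-S^z$. For a mark on the first
cell, Eq.~(\ref{mark}) with one link instead of two gives $b=0$,
$\Gamma a'=-2a+uw$ and $\Gamma w'=a-2w$. The decay exponent is $2-\sqrt u$, in
agreement with Eq.~(\ref{end}) for all $q$.

Third, there is a sum rule. Starting from the spins of Eq.~(\ref{ham}), every
effective spin-1/2 has $\sum_i\gamma_i^2=1$ and every effective spin 1 has
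$\sum_i\gamma_i^2=1/2$. This follows by induction from
$\frac14+\frac14=\frac12$ and $\frac{16}{9}\cdot\frac12+\frac19=1$, and it
explains why $\eta(2)=2$. An effective spin contains of order $\Gamma$ original
spins~\cite{lcl}, so their projections cannot all be of order one. The
Cauchy--Schwarz inequality limits the mean of $\sum_i|\gamma_i|$ to order
$\Gamma^{1/2}$, which implies $\eta\ge5/3$. The value $4/3$ is thus excluded
without solving Eq.~(\ref{spin}).

The spin calculation extends to all the points ${\cal P}_n$. In the
description of Ref.~\cite{dh} the chain is a sequence of domains with integer
labels, and a wall between labels $A$ and $B$ carries spin $s=|A-B|/2$. At the
fixed point $\rho\propto\Gamma^{-n}$. Each domain is decimated at rate
$(n-1)/\Gamma$, and the label of its neighbor is uniform over the $n-1$
alternatives. The first line of Eq.~(\ref{half}) holds with $v=1/\Gamma$, so
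the same rates apply next to a marked wall. The wall $\{A,B\}$ therefore takes
part in a decimation at total rate $2(n-1)/\Gamma$. It turns into each wall
that shares exactly one label with it at rate $1/\Gamma$. If the new wall is
$\{A,D\}$, with spin $t=|A-D|/2$, the Wigner--Eckart factor is
\begin{equation}
\frac{s}{t},\qquad\frac{s+1}{t+1},\qquad\text{or}\qquad-\frac{s}{t+1},
\label{factors}
\end{equation}
according to whether $B$, $D$ or $A$ lies between the other two labels. Let
$M$ be the matrix of the $q$th powers of the moduli of these factors, and let
$\mu$ be its largest eigenvalue. For the end spin at ${\cal P}_{2S+1}$ of a
spin-$S$ chain, restrict $M$ to the walls $\{0,B\}$ and call the largest
eigenvalue $\tilde\mu$. Then
\begin{equation}
\eta(q)=\frac2n\big[2(n-1)-\mu\big],\qquad
\eta_1(q)=\frac2n\big[n-1-\tilde\mu\big].
\label{general}
\end{equation}
At $q=0$ we have $\mu=2(n-2)$ and $\tilde\mu=n-2$, which gives the values of
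Ref.~\cite{lcl}. For $q>0$, rescaling by $[s(s+1)]^{q/2}$ makes $M$ symmetric.
Each nonzero entry becomes the geometric mean of a forward and a reverse
entry, and by Eq.~(\ref{factors}) this is less than one. Hence $\eta(q)>4/n$
and $\eta_1(q)>2/n$ for {\em every} $n\ge3$.

For the spin-3/2 chain at ${\cal P}_4$, reflection of the labels groups the
walls into the classes $\{01,23\}$, $\{12\}$, $\{02,13\}$ and $\{03\}$. At
$q=1$ the reduced matrix has rows $(0,\frac13,\frac34,\frac13)$,
$(\frac23,0,1,0)$, $(2,\frac43,0,\frac23)$ and $(\frac{10}3,0,\frac52,0)$. The
eigenvalue equations are
\begin{equation}
\big(\mu^2-\tfrac43\big)\big(\mu^2-3\big)=\tfrac32\big(\mu+\tfrac{14}9\big)^2,
\qquad
\tilde\mu^3=\tfrac{37}{18}\tilde\mu+\tfrac{10}9 .
\end{equation}
They give $\eta\approx1.63$ and $\eta_1\approx0.67$, in place of $1$ and $1/2$.
For a point ${\cal P}_3$ with wall spins $s$, $s$ and $2s$, the equation at
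$q=1$ is $(s+1)\mu^2-s\mu-(2s+1)=0$, and
\begin{equation}
\eta=\frac{2(2s+3)}{3(s+1)} .
\end{equation}
This is $16/9$ for the spin-1 chain. It is $5/3$ if the phases $0$, $2$ and $4$
of a spin-2 chain meet. Critical points with the same $n$, and so the same
$\nu$, can therefore have different magnetic exponents.

Several earlier works are closely related to ours. The model, the flow
equations and $\nu$ are due to Hyman and Yang. The method of carrying an
auxiliary variable along the flow is Fisher's~\cite{fisher}. At $u=1$ our
marks count the cluster sizes of Ref.~\cite{mgj}, whose exponents remain
correct for the percolation of VBS clusters. Likewise the pairing
probabilities of Ref.~\cite{lcl}, which build on a calculation for SU($N$)
chains~\cite{hm}, are our zeroth moments. The domain wall simulations of
Ref.~\cite{lcl} record only whether two sites are paired, so they test that
moment. Refael, Kehrein and Fisher~\cite{rkf} expected $\eta=2$ at the spin-3/2
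transition. Refael and Moore~\cite{rm} took the recoupling of spins into
account in their study of the entanglement entropy at the spin-1 transition.
To our knowledge its effect on the correlation exponents has not been
calculated before.

Existing numerical work on the quantum chains does not confirm the new
exponents. For spin-1 chains of up to 256 sites, Tsai, Chen and Lin~\cite{tcl}
found $\eta_{\rm st}=0.52(3)$, $\eta=1.62(5)$ and $\eta_1=0.70(2)$. Each value
lies between the zeroth-moment exponent and ours, and only $\eta$ is closer to
ours. Their estimate of the critical point used the earlier prediction
$\eta_{\rm st}=0.509$. An older density matrix RG study~\cite{lajko} gave
$\eta_{\rm st}=0.39(3)$ and $\eta_1=0.69(5)$. For spin 3/2, Ref.~\cite{lcl}
reports $\eta\approx1.16$ and $\eta_1\approx0.5$, close to the zeroth-moment
values. We expect slow convergence, since corrections of relative order
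$1/\Gamma$ fall off only as $r^{-1/n}$. Moreover, differentiating
Eq.~(\ref{cubic}) at $u=1$ shows that a surviving string end is absorbed only
$\frac{\sqrt5-1}{15}\ln r\approx0.08\ln r$ times on average. A sharper test
would compare moments in the same samples. Counting predicts $r^{-4/3}$ for
both the mean and the mean square of the critical spin-1 correlation, whereas
we predict $r^{-16/9}$ and $r^{-2}$.

In conclusion, we have calculated the string and spin exponents of the
impurity driven transition in the spin-1 chain by renormalizing the operators
themselves. Effective spins are recombined on all scales at this transition,
and each recombination rescales the operators they carry. The exponents for
energies and lengths are unaffected, but the correlations become multifractal,
with the spectra of Eqs.~(\ref{cubic}), (\ref{eta}) and (\ref{end}). The
string order parameter vanishes with exponent $2\beta\approx1.298$, and the
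mean staggered spin correlation at criticality decays as $r^{-16/9}$.

\begin{thebibliography}{99}
\bibitem{haldane} F. D. M. Haldane, Phys. Lett. {\bf 93A}, 464 (1983); Phys.
Rev. Lett. {\bf 50}, 1153 (1983).
\bibitem{openai} OpenAI, {\em The periodic spin-one Haldane gap}, preprint
(September 24, 2026).
\bibitem{rn} M. den Nijs and K. Rommelse, Phys. Rev. B {\bf 40}, 4709 (1989).
\bibitem{aklt} I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Phys. Rev.
Lett. {\bf 59}, 799 (1987).
\bibitem{mdh} S. K. Ma, C. Dasgupta, and C. K. Hu, Phys. Rev. Lett. {\bf 43},
1434 (1979).
\bibitem{fisher} D. S. Fisher, Phys. Rev. B {\bf 50}, 3799 (1994); {\bf 51},
6411 (1995).
\bibitem{hy} R. A. Hyman and K. Yang, Phys. Rev. Lett. {\bf 78}, 1783 (1997).
\bibitem{mgj} C. Monthus, O. Golinelli, and Th. Jolic{\oe}ur, Phys. Rev. Lett.
{\bf 79}, 3254 (1997); Phys. Rev. B {\bf 58}, 805 (1998).
\bibitem{dh} K. Damle and D. A. Huse, Phys. Rev. Lett. {\bf 89}, 277203
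(2002); see also K. Damle, Phys. Rev. B {\bf 66}, 104425 (2002).
\bibitem{lcl} Y.-T. Lin, P. Chen, and Y.-C. Lin, {\em Random spin-3/2
antiferromagnetic Heisenberg chains revisited}, arXiv:2610.24994.
\bibitem{hida} K. Hida, Phys. Rev. B {\bf 45}, 2207 (1992).
\bibitem{lm} This follows from the Marshall sign rule; see E. Lieb and D.
Mattis, J. Math. Phys. {\bf 3}, 749 (1962).
\bibitem{hm} J. A. Hoyos and E. Miranda, Phys. Rev. B {\bf 70}, 180401(R)
(2004).
\bibitem{rkf} G. Refael, S. Kehrein, and D. S. Fisher, Phys. Rev. B {\bf 66},
060402(R) (2002).
\bibitem{rm} G. Refael and J. E. Moore, Phys. Rev. B {\bf 76}, 024419 (2007).
\bibitem{tcl} Z.-L. Tsai, P. Chen, and Y.-C. Lin, arXiv:1912.03529.
\bibitem{lajko} P. Lajk\'o, E. Carlon, H. Rieger, and F. Igl\'oi, Phys. Rev. B
{\bf 72}, 094205 (2005).
\end{thebibliography}

\end{document}
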